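\documentclass[a4paper,12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{cite}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pr}{\partial}
\newcommand{\dom}{\Omega}
\newcommand{\tdom}{\tilde\Omega}
\newcommand{\sig}{\Sigma}
\newcommand{\gam}{\Gamma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dn}[1]{\Lambda^{\Sigma}_{#1}}
\newcommand{\Ci}{C^{(1)}}
\newcommand{\Cii}{C^{(2)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\title{A variational proof of uniqueness for piecewise homogeneous anisotropic elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let a three dimensional elastic body be made of finitely many homogeneous anisotropic parts. C\^arstea, Honda and Nakamura showed that a local Dirichlet-to-Neumann map determines its elastic tensor if the parts are known Lipschitz domains joined through curved interfaces, or unknown subanalytic sets with nowhere flat boundaries. We give a short proof of both theorems. An energy inequality, magnified at a point of an interface and combined with its image under $x\mapsto-x$, determines the fundamental solution on the tangent plane. The same inequality, written in terms of Green operators, passes to the next interface by analytic continuation. Neither the Stroh formalism nor Runge approximation is needed.
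\end{abstract}

\section{Introduction}

In the elastic counterpart of Calder\'on's problem \cite{Calderon}, one displaces the surface of a body, records the resulting traction, and tries to find the elastic tensor inside. An anisotropic tensor has twenty-one independent components, and it is natural to begin with bodies in which these are piecewise constant.

Uniqueness for such bodies is due to C\^arstea, Honda and Nakamura \cite{CHN}. They use measurements on a portion of the boundary and assume no material symmetry. One of their theorems concerns a known Lipschitz partition with curved interfaces, the other an unknown subanalytic partition. Our purpose is to prove the same two theorems more simply.

The proof in \cite{CHN} alternates between {\it boundary determination} and {\it interior determination}. The first rests on the Stroh formalism \cite{Tanuma}: the surface impedance tensor is recovered from the Dirichlet-to-Neumann (DN) map, shown to be analytic, and converted into the fundamental solution by a formula of \cite{NT}. The second follows Ikehata \cite{Ikehata}: Runge approximation and the inversion of a single layer operator produce the DN map of a smaller domain. The time dependent results of \cite{HNZ}, \cite{CNO} likewise go through the impedance tensor and DN maps on inner interfaces. Among recent papers, \cite{Carstea-poly} applies the same interior step to piecewise polynomial conductivities, \cite{Carstea-stab} deduces H\"older stability from the uniqueness theorem of \cite{CHN}, and \cite{ISSW} obtains boundary determination for generic tensors from dynamic data.

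We follow a single property through the body. Two media {\it match} on an open set $U$ if their tensors agree there and every displacement of either medium can be reproduced on $U$ by the other with no more energy. Equality of the DN maps gives this property outside the body. For boundary determination we magnify it at an interface, which yields a comparison of two constant tensors in a half-space. Every constant tensor, however anisotropic, is invariant under $x\mapsto-x$, so the comparison holds in the opposite half-space too. Adding the two shows that the fundamental solutions agree on the tangent plane. For interior determination we note that matching amounts to equality of the Green operators on $U$, and we continue this equality analytically. One lemma on quadratic forms serves both steps. No boundary value problem is posed on a smaller domain, so the shape of the region that remains to be explored plays no role.

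Several ideas are borrowed. The use of curved interfaces comes from \cite{AHG}. From \cite{CHN} we keep the passage through the fundamental solution, the continuation from a family of tangent planes, and the common refinement of two subanalytic partitions, which has its origin in \cite{KV}. Enlarging the domain and continuing Green functions in each variable are familiar devices (cf.\ \cite{Isakov}, \cite{LU}, \cite{AV}). In operator form, continuation on both sides of an adjoint occurs in \cite[Section 3]{CNO} and \cite[Section 2]{DEHKN}. The lemma on quadratic forms is classical duality, a version of the restriction theorem for reproducing kernels \cite{Aronszajn}. What we have not seen elsewhere is the magnification and reflection of the energy inequality, which replaces the impedance tensor and makes inner DN maps unnecessary.

Section \ref{section-setup} states the theorems and puts their geometric hypotheses into a common form. Section \ref{section-boundary} treats boundary determination. Section \ref{section-proofs} treats interior determination and completes the proofs.

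\section{Setup and main results}\label{section-setup}

Displacements and forces take values in $\R^3$, and we omit this from the notation for function spaces. Fix a bounded connected open set $\dom\subset\R^3$. For a real tensor $C=(C_{ijkl}(x))$ and a matrix $\eta$, write $(C\eta)_{ij}=\sum_{k,l}C_{ijkl}\eta_{kl}$ and $C[\eta]=\eta:C\eta$. We call $C$ an elastic tensor if, for some $\lambda>0$,
\begin{equation}
C_{ijkl}=C_{ijlk}=C_{klij},\qquad C[\epsilon]\ge\lambda|\epsilon|^2\quad\text{for symmetric }\epsilon .
\end{equation}
Then $C[\eta]$ depends only on the symmetric part of $\eta$, and so is nonnegative for every $\eta$. Korn's first inequality gives
\begin{equation}\label{korn}
\int C[\nabla u]\ge\frac\lambda2\int|\nabla u|^2\qquad\text{for }u\in H^1_0 .
\end{equation}
All our tensors are piecewise homogeneous: $C$ is constant on each of finitely many disjoint connected open sets $D_\alpha\subset\dom$ whose closures cover $\bar\dom$. The two settings of \cite{CHN} are:
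\begin{itemize}
\item[{\it i)}] the sets $\dom$, $D_\alpha$ are Lipschitz;
\item[{\it ii)}] the sets $\dom$, $D_\alpha$ are subanalytic in $\R^3$.
\end{itemize}
In both, the boundaries $\pr D_\alpha$ are null sets and the values of $C$ on them are ignored.

Recall that a subanalytic set is locally the projection of a relatively compact semianalytic set, and that boundaries and finite unions of subanalytic sets are subanalytic \cite{BM}. The only other fact we need about these sets is the following consequence of the triangulation theorem, in which $Z$ is the one-skeleton.

\begin{lem}[{see \cite[Proposition 8.2.5]{KS}}]\label{strata}
A compact subanalytic set $S\subset\R^3$ with empty interior has a closed subset $Z$, a finite union of points and real-analytic curves, such that $S\setminus Z$ is a two dimensional real-analytic submanifold of $\R^3$.
\end{lem}

Measurements are made on a nonempty relatively open set $\sig\subset\pr\dom$. In case {\it ii)} it is assumed smooth, so that near each of its points $\dom$ is the region on one side of a smooth graph. Put $L_Cu=\operatorname{div}(C\nabla u)$. Let $\omega,\phi\in C_c^\infty(\R^3)$ have supports that meet $\pr\dom$ only in $\sig$, and let $u$ solve $L_Cu=0$ in $\dom$ with $u-\omega\in H^1_0(\dom)$. The local DN map is given by $\la\dn{C}\omega,\phi\ra=\int_\dom\nabla\phi:C\nabla u$. We will not need less regular data. By Dirichlet's principle,
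\begin{equation}\label{dirichlet}
\la\dn{C}\omega,\omega\ra=\int_\dom C[\nabla u]\le\int_\dom C[\nabla\omega].
\end{equation}

In case {\it i)}, let $\Ci$ and $\Cii$ share the partition $\{D_\alpha\}$. A {\it chain} consists of members $D_1,\ldots,D_N$ of the partition and nonempty relatively open sets $\gam_i\subset\pr D_i$, with $\gam_1=\sig$ and $\gam_i\subset\bar D_{i-1}\cap\bar D_i$ for $i\ge2$. The surface $\gam_i$ is {\it curved} if the set of its outer unit normals contains the image of a nonconstant continuous curve. Normals are taken wherever a tangent plane exists; the surface need only be Lipschitz.

\begin{thm}\label{main-thm}
In case i), let $D_1,\ldots,D_N$ be a chain whose surfaces $\gam_i$ are all curved. If $\dn{\Ci}=\dn{\Cii}$, then $\Ci=\Cii$ on $D_N$. In particular, $\Ci=\Cii$ in $\dom$ if every $D_\alpha$ is the last member of such a chain.
\end{thm}

In case {\it ii)}, each $C^{(I)}$, $I=1,2$, has its own partition $\{D^{(I)}_\alpha\}$.

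\begin{thm}\label{main-thm-2}
In case ii), assume that no $\pr D^{(I)}_\alpha$ has a nonempty relatively open subset lying in a plane. If $\dn{\Ci}=\dn{\Cii}$, then $\Ci=\Cii$ in $\dom$.
\end{thm}

\begin{remark}
These are the two main theorems of \cite{CHN}. The boundary determination result of that paper is Theorem \ref{main-thm} with $N=1$.
\end{remark}

We end the section by extracting what the two sets of hypotheses have in common. Choose an open ball $B\supset\bar\dom$ and set
\begin{equation}
\tdom=B\setminus(\pr\dom\setminus\sig),\qquad D_0=B\setminus\bar\dom .
\end{equation}
Extend $\Ci$ and $\Cii$ outside $\dom$ by one and the same constant elastic tensor. Now $\sig$ is an interface inside $\tdom$ like any other.

A {\it patch} is a cylinder $Q=\{|x'|<r,\ |x_3|<h\}$, in some Cartesian coordinates, together with the graph of a Lipschitz function $\varphi(x')$ with $\sup|\varphi|<h$. Its two sides $Q^\pm=\{x\in Q:\pm(x_3-\varphi(x'))>0\}$ are connected. A patch $Q\subset\tdom$ is a {\it window from $U$ to $D$} if $Q^-\subset U$, $Q^+\subset D$, and its graph has infinitely many normals. A {\it cell} is a connected open subset of $\dom$ on which both tensors are constant. A cell $D$ is {\it accessible} if there are cells $D_1,\ldots,D_N=D$ with a window from $D_{i-1}$ to $D_i$ for each $i=1,\ldots,N$.

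\begin{lem}\label{geometry}
Under the hypotheses of Theorem \ref{main-thm}, $D_N$ is accessible. Under those of Theorem \ref{main-thm-2}, accessible cells cover $\dom$ up to a null set.
\end{lem}

\begin{proof}
{\it Case i).} After deleting repetitions, $D_{i-1}$ and $D_i$ are disjoint Lipschitz open sets and $\gam_i\subset\pr D_{i-1}$, for $i=1,\ldots,N$. By invariance of domain, $\gam_i$ is open in $\pr D_{i-1}$ as well as in $\pr D_i$. The two boundaries thus coincide near $\gam_i$, and we can cover $\gam_i$ by countably many patches with $Q^-\subset D_{i-1}$ and $Q^+\subset D_i$. Taken small, they lie in $\tdom$: for $i=1$ because $\sig\subset\tdom$, and for $i\ge2$ because $Q\subset\operatorname{int}\bar\dom=\dom$. Since $\gam_i$ has uncountably many normals, one of these patches is a window.

{\it Case ii).} Let $S\supset\pr\dom$ be the union of all the $\pr D^{(I)}_\alpha$, and take $Z$ from Lemma \ref{strata}. The components of $\dom\setminus S$ are cells. Each $p\in S\setminus Z$ lies in arbitrarily small patches $Q$ with analytic graph $S\cap Q$. This graph is covered by the finitely many closed sets $\pr D^{(I)}_\alpha\subset S$, so it contains a nonempty relatively open subset of one of them. Hence it is not flat, and its normal, being continuous, takes infinitely many values.

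If $p\in\sig\setminus Z$, then $S$ and $\sig$ coincide near $p$, and we obtain a window from $D_0$ to a component of $\dom\setminus S$. If $p\in\dom$, we obtain windows in both directions between the components containing $Q^-$ and $Q^+$. So every point of $\dom\setminus Z$ has a neighborhood that meets only accessible components or only inaccessible ones. As $S$ is nowhere dense, these alternatives split $\dom\setminus Z$ into two disjoint open sets, and the first is nonempty. But $\dom\setminus Z$ is connected, since $Z$ is a closed finite union of submanifolds of codimension at least two. Hence all components are accessible.
\end{proof}

From here on the two cases need not be distinguished.

\section{Uniqueness at the boundary}\label{section-boundary}

Throughout, $(I,J)$ stands for either of the pairs $(1,2)$, $(2,1)$. Put $E_I(u)=\int_{\tdom}C^{(I)}[\nabla u]$. We say that the media {\it match} on an open set $U\subset\tdom$ if $\Ci=\Cii$ on $U$ and, for both pairs $(I,J)$ and every $u\in C_c^\infty(\tdom)$, there is $v\in H^1_0(\tdom)$ with
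\begin{equation}\label{match}
v=u\ \text{ on }U,\qquad E_J(v)\le E_I(u).
\end{equation}
The aim of this section is the following statement.

\begin{prop}\label{boundary}
If the media match on $U$ and there is a window from $U$ to a cell $D$, then $\Ci=\Cii$ on $D$.
\end{prop}

We begin with the duality between energies and Green operators.

\begin{lem}\label{duality}
Let $q_1,q_2$ be bounded coercive quadratic forms on a real Hilbert space $X$, and define $G_I:X^*\to X$ by $q_I(G_If,\cdot)=f$, using the associated symmetric bilinear forms. For a dense set $X_0\subset X$ and a linear subspace $M\subset X^*$, the following are equivalent.
\begin{itemize}
\item[{\rm(a)}] $\la g,G_1f\ra=\la g,G_2f\ra$ for all $f,g\in M$.
\item[{\rm(b)}] For both pairs $(I,J)$ and every $u\in X_0$, there is $v\in X$ such that $M$ annihilates $v-u$ and $q_J(v)\le q_I(u)$.
\end{itemize}
\end{lem}

\begin{proof}
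Both directions come from
\begin{equation}
0\le q_I(u-G_If)=q_I(u)-2\la f,u\ra+\la f,G_If\ra .
\end{equation}
Assume (b). For $f\in M$ and $u\in X_0$,
\[
2\la f,u\ra-q_I(u)\le2\la f,v\ra-q_J(v)\le\la f,G_Jf\ra .
\]
Letting $u\to G_If$ gives $\la f,G_If\ra\le\la f,G_Jf\ra$. Exchange $I$ and $J$ and polarize to get (a).

Assume (a), and let $v$ be the $q_J$-orthogonal projection of $u$ onto the closure of $G_JM$. Then $\la f,v-u\ra=q_J(G_Jf,v-u)=0$ for $f\in M$, and
\[
q_J(v)=q_J(u)-\inf_{f\in M}q_J(u-G_Jf)=\sup_{f\in M}\big(2\la f,u\ra-\la f,G_Jf\ra\big).
\]
By (a) we may replace $G_J$ by $G_I$ in the supremum, which is then at most $q_I(u)$.
\end{proof}

Next we recall two standard facts about a constant elastic tensor $A$. Its symbol $A(\xi)_{ik}=\sum_{j,l}A_{ijkl}\xi_j\xi_l$ satisfies $a\cdot A(\xi)a=A[a\otimes\xi]\ge\frac\lambda2|a|^2|\xi|^2$. If $L_Aw=0$ in an open set, each component of $w$ is annihilated by the scalar elliptic operator $\det A(\pr)$, so $w$ is real-analytic there \cite[Theorem 8.6.1]{Hormander}. Also, $A(\xi)^{-1}$ is locally integrable and homogeneous of degree $-2$. Its inverse Fourier transform $\Phi$ satisfies $-L_A\Phi=\delta\,\mathrm{Id}$. It is therefore analytic on $\R^3\setminus\{0\}$ and, being homogeneous of degree $-1$, is a locally integrable function.

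Now assume the hypotheses of Proposition \ref{boundary}. Let $Q$ be the window, $A_I$ the value of $C^{(I)}$ on $D$, and $\Phi_I$ the fundamental solution of $A_I$. Place the origin at any point where the graph of $Q$ has a tangent plane $\Pi$, and let $H$ be the open half-space bounded by $\Pi$ on the side of $Q^+$. We work in the Hilbert space $\dot H^1=\{u\in L^6(\R^3):\nabla u\in L^2\}$ with norm $\|\nabla u\|_{L^2}$, in which $C_c^\infty(\R^3)$ is dense.

\begin{lem}\label{blowup}
For both pairs $(I,J)$ and every $u\in C_c^\infty(\R^3)$ there is $v\in\dot H^1$ with
\begin{equation}\label{half}
v=u\ \text{ on }-H,\qquad\int_HA_J[\nabla v]\le\int_HA_I[\nabla u].
\end{equation}
\end{lem}

\begin{proof}
For large $t$ the function $u(t\,\cdot)$ is supported in $Q$. Apply \eqref{match} to it and scale back. We obtain $v_t\in H^1_0(t\tdom)\subset\dot H^1$ with $v_t=u$ on $tQ^-$ and
\[
\int_{t\tdom}C^{(J)}(x/t)[\nabla v_t]\,dx\le\int_{tQ}C^{(I)}(x/t)[\nabla u]\,dx .
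\]
By \eqref{korn} the $v_t$ are bounded in $\dot H^1$, so they converge weakly to some $v$ along a sequence $t\to\infty$. The two integrands are nonnegative and they agree on $tQ^-$. Hence
\[
\int_{tQ^+}A_J[\nabla v_t]\le\int_{tQ^+}A_I[\nabla u].
\]
Since $\Pi$ is the tangent plane, each compact subset of $\pm H$ lies in $tQ^\pm$ for all large $t$. Thus $v=u$ on $-H$, and the right side tends to $\int_HA_I[\nabla u]$ by dominated convergence. By weak lower semicontinuity, this limit bounds $\int_FA_J[\nabla v]$ for every compact $F\subset H$, which gives \eqref{half}.
\end{proof}

\begin{lem}\label{plane}
$\Phi_1=\Phi_2$ on $\Pi\setminus\{0\}$.
\end{lem}

\begin{proof}
Given $u\in C_c^\infty(\R^3)$, let $v^+$ be the function provided by Lemma \ref{blowup}. Apply that lemma also to $u(-x)$, and compose the result with $x\mapsto-x$. Since $A[-\eta]=A[\eta]$, we get a function $v^-$ satisfying \eqref{half} with $H$ and $-H$ interchanged. The function $v=v^++v^--u$ equals $v^\pm$ on $\pm H$. Each of $v^\pm-u$ vanishes on one side of $\Pi$, and so has zero trace. Therefore
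\[
v|_\Pi=u|_\Pi,\qquad\int_{\R^3}A_J[\nabla v]\le\int_{\R^3}A_I[\nabla u].
\]
This is condition (b) of Lemma \ref{duality} for $X=\dot H^1$, $q_I(u)=\int_{\R^3}A_I[\nabla u]$, and the space $M$ of surface forces $f\,dS$ with $f\in C_c^\infty(\Pi)$. These belong to $X^*$ by the trace theorem. By (a), the functions $G_1(f\,dS)$ and $G_2(f\,dS)$ have the same trace on $\Pi$. Moreover,
\[
G_I(f\,dS)(x)=\int_\Pi\Phi_I(x-y)f(y)\,dS(y).
\]
Indeed, the right side is continuous and $O(|x|^{-1})$ at infinity, so the difference of the two sides is an $L^6$ solution of $L_{A_I}w=0$ in $\R^3$. Its Fourier transform is supported at the origin, so it is a polynomial, and hence zero. Taking $x=0$, we find $\int_\Pi(\Phi_1-\Phi_2)(-y)f(y)\,dS(y)=0$ for every $f$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{boundary}]
The graph of a window has infinitely many normals. By Lemma \ref{plane}, $\Phi_1-\Phi_2$ therefore vanishes on a sequence of distinct planes $\Pi_k$ through the origin. Almost every circle centered at the origin avoids the countably many lines $\Pi_j\cap\Pi_k$, $j\ne k$. Such a circle meets every $\Pi_k$, so it carries infinitely many zeros of the analytic function $\Phi_1-\Phi_2$, which must then vanish on the whole circle. By continuity $\Phi_1=\Phi_2$, and thus $A_1(\xi)=A_2(\xi)$ for all $\xi$.

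For $T=A_1-A_2$ this says that $T_{ijkl}=-T_{ilkj}=-T_{iljk}$. A cyclic permutation of the last three indices thus changes the sign of $T$. Performing it three times gives $T=-T$, so $A_1=A_2$.
\end{proof}

\section{Proof of Theorems \ref{main-thm} and \ref{main-thm-2}}\label{section-proofs}

It remains to show that matching holds outside the body and spreads through windows.

\begin{prop}\label{key}
{\rm(i)} If $\dn{\Ci}=\dn{\Cii}$, then the media match on $D_0$.

{\rm(ii)} If the media match on $U$ and there is a window from $U$ to a cell $D$, then they match on $U\cup D$.
\end{prop}

Granting this, let $D_1,\ldots,D_N$ be as in the definition of an accessible cell. By induction the media match on $D_0\cup\cdots\cup D_N$, so $\Ci=\Cii$ on $D_N$. Both theorems now follow from Lemma \ref{geometry}.

\subsection{Notation}

Let $G_If\in H^1_0(\tdom)$ denote the solution of $-L_{C^{(I)}}u=f$ in $\tdom$, and regard $K=G_1-G_2$ as a bounded self-adjoint operator on $L^2(\tdom)$. Write $\chi_U$ for multiplication by the characteristic function of $U$. Lemma \ref{duality}, with $X=H^1_0(\tdom)$, $q_I=E_I$ and $M=L^2(U)$, shows that the media match on $U$ if and only if
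\begin{equation}\label{green}
\Ci=\Cii\ \text{ on }U\qquad\text{and}\qquad\chi_UK\chi_U=0 .
\end{equation}

\subsection{Proof of Proposition \ref{key}}

(i) Given $u\in C_c^\infty(\tdom)$, let $v$ equal $u$ outside $\dom$ and solve $L_{C^{(J)}}v=0$ in $\dom$ with $v-u\in H^1_0(\dom)$. Then $v\in H^1_0(\tdom)$, and \eqref{dirichlet} gives
\[
\int_\dom C^{(J)}[\nabla v]=\la\dn{C^{(J)}}u,u\ra=\la\dn{C^{(I)}}u,u\ra\le\int_\dom C^{(I)}[\nabla u].
\]
The energies outside $\dom$ are equal, so \eqref{match} holds with $U=D_0$.

(ii) Let $Q$ be the window and put $V=U\cup D$. By Proposition \ref{boundary}, the two tensors have a common value $A$ on $D$. We claim that for every $f\in L^2(\tdom)$,
\begin{equation}\label{ucp}
\chi_UKf=0\quad\Longrightarrow\quad\chi_VKf=0 .
\end{equation}
Suppose that $w=Kf$ vanishes on $U$. The difference of stresses
\[
\sigma=\Ci\nabla G_1f-\Cii\nabla G_2f
\]
is divergence free in $\tdom$. It equals $A\nabla w$ on $D$, and also on $U$, where both are zero. Since the graph of $Q$ is a null set, $L_Aw=\operatorname{div}\sigma=0$ in the connected open set $Q\cup D$. Hence $w$ is analytic there. It vanishes on $Q^-$, and therefore on $D$. This proves \eqref{ucp}.

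Starting from \eqref{green}, we use \eqref{ucp}, take adjoints, and use \eqref{ucp} again:
\[
\chi_UK\chi_U=0\ \Longrightarrow\ \chi_VK\chi_U=0\ \Longrightarrow\ \chi_UK\chi_V=0\ \Longrightarrow\ \chi_VK\chi_V=0 .
\]
So \eqref{green} holds for $V$, and the media match on $V$.\qed

\end{document}
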